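\documentclass[aps,pra,reprint,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimal Hypergraph Contextuality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A contextual set is a hypergraph whose vertices are observables and whose edges are joint measurements. Pavi\v ci\'c generated thousands of such hypergraphs and proposed a state-independent one with only five observables, at the price of discarding some detection events. Here we ask how small a hypergraph can be when no event is discarded. We prove that any eight projective observables admit a noncontextual assignment of values. The minimum for a Kochen-Specker contradiction is therefore exactly nine, and the Peres-Mermin square is optimal. Its optimality was previously known for restricted classes of parity proofs; we assume nothing about the dimension, the ranks, the numbers of outcomes, or the form of the argument. For the weaker notion of state-independent contextuality, we prove that at least eight observables are needed and that the minimum number of edges is exactly five. No cycle, and in particular no pentagon, is state-independently contextual. The proofs use no computer.
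\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The Kochen-Specker (KS) theorem \cite{ks} exhibits finitely many observables that cannot be given values consistent with the relations among the commuting ones. Every such set is state-independently contextual (SIC): no quantum state has a noncontextual model on it. The converse fails, as the 13 rays of Yu and Oh show \cite{yu-oh}. For both notions, a long-standing problem is to find the smallest set.

Pavi\v ci\'c \cite{pavicic} approached it with McKay-Megill-Pavi\v ci\'c hypergraphs (MMPHs). By dropping vertices from 3-dim KS sets he obtained thousands of ``non-binary'' hypergraphs with associated inequalities. The smallest is a pentagon of five observables, and its inequality is presented as state independent. Its quantum value, however, is computed after the clicks at the dropped vertices have been discarded. This leaves open how few observables suffice when all outcomes are kept.

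The lower bounds we know of each concern a special class of sets.

For rays, a KS set needs 18 elements \cite{xcg,bwx}, and at least 25 in dimension three \cite{bwx}. A SIC set needs 13 \cite{ckp}. These bounds fail for general observables, since the Peres-Mermin square \cite{peres,mermin} has only nine.

For projectors of any rank whose contexts consist of mutually \emph{orthogonal} projectors, Xu, Yu, and Kleinmann showed that a SIC set needs at least nine \cite{xyk}. The observables in a context of the Peres-Mermin square commute but are not exclusive, so sets of that kind are not covered.

For parity proofs with $\pm1$-valued observables, each lying in exactly two contexts, nine observables and five contexts are minimal. This follows from Arkhipov's planarity theorem \cite{arkhipov}. Holweck and Saniga proved the bound of nine directly when all contexts have equal size \cite{hs}, and Hossain treated the state-dependent counterpart \cite{hossain}. These are the results closest to ours. They do not exclude a smaller proof that uses many-valued observables, relations other than parity, or observables shared by more than two contexts.

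We remove all of these restrictions and prove the following for arbitrary projective observables.
\begin{enumerate}
\item[(i)] The least number of observables in a KS contradiction is exactly nine (Theorem~\ref{th:nine}).
\item[(ii)] A SIC set has at least eight observables (Theorem~\ref{th:seven}).
\item[(iii)] The least number of edges of a SIC set, and also of a KS contradiction, is exactly five (Theorem~\ref{th:five}).
\end{enumerate}
Statement (i) holds in every Hilbert space, and (ii) and (iii) in every finite dimension. We do not decide whether the minimum in (ii) is eight or nine.

The plan is as follows. Section~\ref{subsec:form} fixes the definitions and reduces the problem to graphs in which nonadjacent vertices have incomparable neighborhoods. Section~\ref{subsec:ks} gives two ways of constructing a value assignment and shows that together they cover eight observables. Section~\ref{subsec:sic} constructs noncontextual models of the maximally mixed state and proves (ii) and (iii). Section~\ref{subsec:mmph} returns to the hypergraphs of Ref.~\cite{pavicic}. Section~\ref{sec:disc} discusses what remains open, and Sec.~\ref{sec:met} lists the standard facts we use.

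\section{Results}

An \emph{observable} $v$ on a Hilbert space $\mathscr H\ne\{0\}$ is a finite family of mutually orthogonal projectors $P_v(a)$ with sum $I$, labelled by outcomes $a$. Two observables commute if all their projectors do.

\subsection{\label{subsec:form}Formalism}

\begin{definition}\label{def:hyp}
A \emph{$k$-$l$ set} is a hypergraph with $k$ vertices, which are observables on one Hilbert space, and $l$ edges, which are sets of mutually commuting vertices. Each vertex lies in some edge.
\end{definition}

An \emph{assignment} $\mathbf a$ selects an outcome $a_v$ for each vertex. For a set $Q$ of commuting vertices put
\begin{equation}
P_Q(\mathbf a)=\prod_{v\in Q}P_v(a_v),\qquad P_\emptyset=I .
\end{equation}
We write $P_Q$ when the outcomes are understood. These are projectors, and their sum over all outcomes on $Q$ is $I$.

\begin{definition}\label{def:ks}
A \emph{valuation} is an assignment with $P_e\ne0$ for every edge $e$. A $k$-$l$ set without a valuation is a \emph{KS set}.
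\end{definition}

The condition $P_e\neq 0$ says that the selected outcomes form a joint eigenvalue of $e$. Equivalently, they obey every functional relation among the observables of $e$. For the yes-no observables of an orthonormal basis, it says that exactly one ray gets the value 1.

\begin{definition}\label{def:sic}
A state $\rho$ is \emph{noncontextual} on a $k$-$l$ set if some probability distribution on assignments has the marginal $\tr(\rho P_e)$ on every edge $e$. The set is \emph{SIC} if no state is noncontextual on it.
\end{definition}

Such a distribution is supported on valuations, so every KS set is SIC.

In these definitions, every quantity assumed to have a context-independent value is a vertex, and every relation used in the argument lies within an edge. If an argument uses a common function of two noncommuting observables, that function is a further vertex. This is the usual way of counting, in which the Peres-Mermin square is a 9-6 set and Mermin's star is a 10-5 set (Appendix~\ref{app}). If one counts only joint measurements and takes all their functions for free, the relevant number is $l$.

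It is convenient to pass to ordinary graphs, whose edges we call \emph{links}. We write $u\sim v$ for adjacency and $N(v)$ for the set of neighbors of $v$. A vertex is \emph{simplicial} if $N(v)$ is a clique, and \emph{universal} if it is adjacent to all other vertices. Squares and pentagons are chordless cycles of length four and five.

\begin{definition}\label{def:classical}
A \emph{realization} of a graph $G$ places observables on its vertices so that adjacent ones commute, and takes all cliques of $G$ as edges. Nonadjacent observables are unrestricted. The graph is \emph{V-classical} if every realization has a valuation. It is \emph{T-classical} if the state $I/d$ is noncontextual on every realization of finite dimension $d$.
\end{definition}

Given a $k$-$l$ set, link two vertices when they share an edge. Every edge is then a clique. So the set is not KS if this graph is V-classical, and in finite dimension it is not SIC if the graph is T-classical.

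\begin{lemma}\label{lem:dom}
Let $u,v$ be distinct nonadjacent vertices of $G$ with $N(v)\subseteq N(u)$, and let $G'$ be $G$ with the link $uv$ added. If $G'$ is V-classical, so is $G$. If $G'$ is T-classical, so is $G$.
\end{lemma}

\begin{proof}
Take a realization of $G$, and let $\mathcal M$ be the von Neumann algebra generated by $I$ and the observables in $N(v)$. The projectors of $u$ and $v$ lie in the commutant $\mathcal M'$. An observable $Z$ in the center $\mathcal M\cap\mathcal M'$ therefore commutes with $N(v)$ and with $u$. Replacing $v$ by $Z$ gives a realization of $G'$.

\emph{Valuations.} Let $z_a$ project onto the closed span of $\mathcal M'P_v(a)\mathscr H$. This subspace is invariant under $\mathcal M$ and $\mathcal M'$, so $z_a$ is central. Moreover $z_a\ge P_v(a)$, and for $X\in\mathcal M$,
\begin{equation}\label{eq:supp}
XP_v(a)=0\quad\Longrightarrow\quad Xz_a=0 .
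\end{equation}
Let $Z$ consist of the nonzero products $\prod_a y_a$ with $y_a\in\{z_a,I-z_a\}$. The product $\prod_a(I-z_a)$ annihilates every $P_v(a)$ and so is zero. Hence each projector of $Z$ lies below some $z_a$.

Take a valuation of the new realization. If it selects the projector $z$ of $Z$, give $v$ an outcome $a$ with $z\le z_a$, and keep all other outcomes. For each clique $Q\subseteq N(v)$ we have $P_Qz\ne0$, so $P_Qz_a\ne0$. By Eq.~(\ref{eq:supp}), $P_QP_v(a)\ne0$. This is a valuation of the original realization.

\emph{The maximally mixed state.} Let $Z$ now consist of the minimal central projectors of $\mathcal M$. The range of each such $z$ is a tensor product, with $\mathcal M$ acting on one factor and $\mathcal M'$ on the other. Thus for $X\in\mathcal M$ and $Y\in\mathcal M'$,
\begin{equation}
\tr(zXY)=\tr(zX)\tr(zY)/\tr z .
\end{equation}
Draw an assignment from a noncontextual model of the new realization. If it selects $z$, give $v$ the outcome $a$ with probability $\tr(zP_v(a))/\tr z$. For each clique $Q\subseteq N(v)$, the marginal on $Q\cup\{v\}$ is
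\begin{equation*}
\sum_z\frac{\tr(zP_Q)}{d}\,\frac{\tr(zP_v(a))}{\tr z}
=\frac{\tr(P_QP_v(a))}{d}.
\end{equation*}
Cliques not containing $v$ are unaffected.
\end{proof}

Call a graph \emph{reduced} if $N(v)\not\subseteq N(u)$ for all distinct nonadjacent $u,v$. Among the graphs that fail one of the two properties, choose one with the fewest vertices and, subject to that, the most links. By Lemma~\ref{lem:dom} it is reduced.

We shall use twice the fact that a set with at most three elements does not have four pairwise incomparable subsets.

\subsection{\label{subsec:ks}KS sets need nine observables}

The first construction of valuations fixes the outcomes on a clique and uses a joint eigenvector of that clique as a state. Xu, Chen, and G\"uhne used the same device for rays \cite{xcg}.

\begin{definition}
A graph is \emph{tame} if, for every realization and every vector $\psi\ne0$, some assignment has $P_Q\psi\ne0$ for all cliques $Q$.
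\end{definition}

\begin{lemma}\label{lem:tame}
(a) Adding a simplicial or a universal vertex to a tame graph gives a tame graph.

(b) Every graph with at most five vertices, other than the pentagon, is tame.

(c) If $K$ is a clique of $G$ and $G-K$ is tame, then $G$ is V-classical.
\end{lemma}

\begin{proof}
(a) If the new vertex $w$ is simplicial, first assign the other vertices. Since
\begin{equation*}
\sum_aP_w(a)P_{N(w)}\psi=P_{N(w)}\psi\ne0,
\end{equation*}
some term is nonzero, and we give $w$ the corresponding outcome. If $w$ is universal, first choose its outcome so that $P_w\psi\ne0$. Then apply tameness of the remaining graph to the vector $P_w\psi$.

(b) Let $F$ be such a graph. The graph with no vertices is tame. By induction and (a), we may assume that $F$ has no simplicial and no universal vertex. Then $F$ is not chordal, and since it is not the pentagon, it contains a square.

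A fifth vertex, if present, is not simplicial, so it is adjacent to two opposite corners of the square. Call them $x,x'$. If there is no fifth vertex, take any two opposite corners. In both cases $x$ and $x'$ are adjacent to every vertex of $F-\{x,x'\}$. The fifth vertex is not adjacent to both of the other corners, because it is not universal. So the components $R_j$ of $F-\{x,x'\}$ are cliques, and the maximal cliques of $F$ are the sets $R_j\cup\{x\}$ and $R_j\cup\{x'\}$.

The numbers $\langle\psi|P_xP_{x'}|\psi\rangle$, summed over the outcomes of $x$ and $x'$, give $\|\psi\|^2$. Fix outcomes for which this number is nonzero. For each $j$, insert $I=\sum P_{R_j}$ and choose outcomes on $R_j$ with
\begin{equation}
\langle\psi|P_xP_{R_j}P_{x'}|\psi\rangle\ne0 .
\end{equation}
Then $P_{R_j}P_x\psi\ne0$ and $P_{R_j}P_{x'}\psi\ne0$, as required.

(c) Choose outcomes on $K$ with $P_K\ne0$, and a vector $\psi\ne0$ in the range of $P_K$. Assign $G-K$ by tameness. Every clique $Q$ of $G$ then satisfies $P_Q\psi=P_{Q\setminus K}\psi\ne0$.
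\end{proof}

The last step of (b) is a form of the known fact that a player with two inputs cannot take part in bipartite pseudo-telepathy \cite{gms}.

The second construction propagates nonorthogonality along a sparse graph.

\begin{lemma}\label{lem:quot}
Partition the vertices of $G$ into cliques $K_1,\dots,K_m$, and suppose that every clique of $G$ meets at most two parts. Let $\Gamma$ be the graph on the parts in which two parts are adjacent when a link of $G$ joins them. If at most three vertices of $\Gamma$ have degree greater than two, then $G$ is V-classical.
\end{lemma}

\begin{proof}
We first prove a claim that involves no commutation. Place arbitrary observables on the vertices of any graph $\Gamma$ that satisfies the degree condition. Then one can select a nonzero projector $E_i$ at each vertex so that $E_iE_j\ne0$ on every link.

We use induction on the number of vertices. Some vertex $r$ has degree at most two, since otherwise there would be at least four vertices, all of degree greater than two. Delete $r$, and if it had two neighbors $i,j$, link them. No degree increases, so the smaller graph has a selection. If $r$ had two neighbors, then
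\begin{equation*}
\sum_aE_iP_r(a)E_j=E_iE_j\ne0 .
\end{equation*}
A nonzero term gives a projector $E_r$ with $E_iE_r\ne0$ and $E_rE_j\ne0$. If $r$ had fewer neighbors, replace the missing projectors by $I$. This proves the claim.

Apply the claim to the joint observables $\{P_{K_i}\}$ of the parts. A clique within one part has a nonzero projector. If a clique $Q$ meets both $K_i$ and $K_j$, these parts are adjacent, and
\begin{equation*}
P_{K_i}P_QP_{K_j}=P_{K_i}P_{Q\cap K_i}P_{Q\cap K_j}P_{K_j}=P_{K_i}P_{K_j}\ne0 .
\end{equation*}
Hence $P_Q\ne0$.
\end{proof}

\begin{theorem}\label{th:nine}
Every $k$-$l$ set with $k\le8$, in any Hilbert space, has a valuation. The least number of observables in a KS set is nine.
\end{theorem}

\begin{proof}
The Peres-Mermin square is a KS set with $k=9$. Suppose that some graph with at most eight vertices is not V-classical. Choose such a graph $G$ with the fewest vertices and, subject to that, the most links. It is reduced. It has no simplicial vertex $v$, because a valuation of $G-v$ would extend to $G$ by $\sum_aP_v(a)P_{N(v)}=P_{N(v)}\ne0$.

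\medskip\noindent\emph{Case 1: $G$ contains a triangle.}
By Lemma~\ref{lem:tame}(b,c), $G$ has no clique of size four, and
\begin{quote}
($*$) deleting any triangle from $G$ leaves a pentagon.
\end{quote}
Let $T=\{t_1,t_2,t_3\}$ be a triangle, and let $p_1,\dots,p_5$ be the remaining pentagon in cyclic order.

\emph{Step 1. Each $p_i$ has at most one neighbor in $T$.}
Otherwise we may assume $p_1\sim t_1,t_2$, and then $p_1\not\sim t_3$. By ($*$) for the triangle $p_1t_1t_2$, the vertices $t_3,p_2,p_3,p_4,p_5$ form a pentagon. So $t_3$ is adjacent to $p_2,p_5$ and not to $p_3,p_4$. Hence
\begin{equation*}
N(t_3)=\{t_1,t_2,p_2,p_5\}=N(p_1),
\end{equation*}
which is impossible in a reduced graph.

\emph{Step 2. No vertex of $T$ is adjacent to two nonadjacent vertices of the pentagon.}
Suppose $t_1\sim p_1,p_3$. If $t_1\not\sim p_2$, then
\begin{equation*}
N(p_2)\subseteq\{p_1,p_3,t_2,t_3\}\subseteq N(t_1),
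\end{equation*}
which is again impossible. If $t_1\sim p_2$, then ($*$) for the triangle $t_1p_1p_2$ requires $p_3$ to have two neighbors among $t_2,t_3,p_4,p_5$. By Step 1 its only such neighbor is $p_4$.

Since no vertex is simplicial, each $t_i$ thus has either one neighbor on the pentagon or two consecutive ones.

\emph{Step 3. Each $t_i$ has exactly one neighbor on the pentagon.}
Suppose $t_1\sim p_1,p_2$. By ($*$), the vertices $t_2,t_3,p_3,p_4,p_5$ form a pentagon, so we may assume $t_2\sim p_3$ and $t_3\sim p_5$. This pentagon has no chords, and so by Steps 1 and 2 there are no further links between $T$ and the $p_i$. Delete the clique $\{p_3,p_4\}$. What remains is the square $t_1t_3p_5p_1$ with two simplicial vertices added: $t_2$ on the link $t_1t_3$, and $p_2$ on the link $t_1p_1$. By Lemma~\ref{lem:tame} this graph is tame and $G$ is V-classical, a contradiction.

It follows that $T$ is the only triangle of $G$ and that exactly three of the $p_i$ have a neighbor in $T$. Two of these three are adjacent. Partition $G$ into $T$, this adjacent pair, and three single vertices. Every clique meets at most two parts. Two of the five parts are vertices of degree two in $G$. Lemma~\ref{lem:quot} shows that $G$ is V-classical, a contradiction.

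\medskip\noindent\emph{Case 2: $G$ has no triangle.}
Every degree is at least two, since no vertex is simplicial. Suppose that a vertex $u$ has at least four neighbors. They are pairwise nonadjacent, so the sets $N(x)\setminus\{u\}$, for $x\in N(u)$, are pairwise incomparable. But they are subsets of the at most three vertices outside $N(u)\cup\{u\}$, which is impossible. So every degree is two or three, and the number $s$ of vertices of degree three is even.

Cliques now have at most two vertices. Any set of disjoint links, together with the remaining single vertices, is therefore a partition of the kind used in Lemma~\ref{lem:quot}. The degree of a single vertex does not increase on passing to $\Gamma$. It remains to choose the links so that at most three parts have degree greater than two.

If $s\le2$, choose no links.

If $s=4$, the vertices of degree three carry twelve ends of links and the other vertices carry at most eight. So two vertices of degree three are adjacent. Choose their link.

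If $s=6$, the vertices of degree three span a graph $F$ with at least $(18-4)/2=7$ links. We show that $F$ has three disjoint links, and choose those. Two vertices cover at most six links, so if $F$ is bipartite this follows from K\"onig's theorem. Otherwise $F$ contains a pentagon, and the sixth vertex has a neighbor on it. Take that link and two disjoint links of the remaining path on four vertices.

If $s=8$, then $G$ contains a square $x_1x_2x_3x_4$. Otherwise a vertex, its neighbors, and their other neighbors would be $1+3+6$ distinct vertices. Four links leave the square, so the other four vertices span $12-4-4=4$ links. Having no triangle, they also form a square, and we may label them $y_1,\dots,y_4$ with $y_i\sim x_i$. The vertex $y_1$ is adjacent to $y_2$ or to $y_4$, and by reflecting the labels we may assume $y_1\sim y_2$. Then $y_3\sim y_4$. Choose the links $x_1x_2$, $x_3x_4$, $y_1y_2$, $y_3y_4$. The first and last of these four parts are not adjacent, so they have degree at most two.

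For every $s$, Lemma~\ref{lem:quot} shows that $G$ is V-classical. This contradiction completes the proof.
\end{proof}

The theorem extends to continuous spectra and has a direct meaning for constraint systems. An \emph{operator solution} of a constraint system \cite{cm,aks} assigns an observable to each variable. The observables in each constraint must commute, and their joint projector must vanish on every forbidden tuple.

\begin{corollary}\label{cor:general}
(a) A system of arbitrary constraints on at most eight variables with finite domains has a solution whenever it has an operator solution.

(b) For any bounded self-adjoint operators $A_1,\dots,A_8$ there are real numbers $a_1,\dots,a_8$ such that $(a_i)_{i\in Q}$ lies in the joint spectrum of $(A_i)_{i\in Q}$ for every commuting subfamily $Q$.
\end{corollary}

\begin{proof}
(a) A valuation of an operator solution avoids all forbidden tuples.

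(b) Split a bounded interval containing all the spectra into finitely many intervals of length at most $1/m$. Apply Theorem~\ref{th:nine} to the corresponding spectral projectors. It selects an interval for each $A_i$ such that, for each commuting subfamily, the product of the selected intervals meets the joint spectrum. As $m\to\infty$, a subsequence of the tuples of midpoints converges. Its limit has the required property, since joint spectra are closed.
\end{proof}

\subsection{\label{subsec:sic}SIC sets and the maximally mixed state}

A set with valuations can still be SIC. To exclude this we need a distribution on valuations with the correct marginals. From now on the dimension $d$ is finite.

A \emph{tree decomposition} of $G$ is a tree whose nodes carry sets of vertices, called bags. Every vertex and every link must lie in a bag, and the bags containing a given vertex must form a subtree. If all bags are cliques, every state is noncontextual \cite{vorobev,rskk}. For the maximally mixed state, two cliques per bag are allowed.

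\begin{lemma}\label{lem:two}
If $G$ has a tree decomposition in which every bag is a union of two cliques, then $G$ is T-classical. In particular, this holds if
\begin{enumerate}
\item[(a)] $G-K$ is chordal for some clique $K$, or
\item[(b)] the vertices of $G-S$ are covered by two cliques for some independent set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a set $X$ be partitioned into cliques $K,K'$, possibly empty. Then
\begin{equation}\label{eq:mu}
\mu_X(\mathbf a)=\frac1d\tr\big[P_K(\mathbf a)P_{K'}(\mathbf a)\big]
\end{equation}
is a probability distribution on the outcomes of $X$, because the trace of a product of two projectors is nonnegative.

This distribution does not depend on the partition. Let $L,L'$ be another one, and put
\begin{align*}
A&=P_{K\cap L},& B&=P_{K\cap L'},\\
C&=P_{K'\cap L'},& D&=P_{K'\cap L}.
\end{align*}
Each of $A,C$ commutes with each of $B,D$. By cyclicity of the trace,
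\begin{align*}
\tr(P_KP_{K'})&=\tr(BACD)=\tr(ACDB)\\
&=\tr(ADCB)=\tr(P_LP_{L'}).
\end{align*}
Summing Eq.~(\ref{eq:mu}) over the outcomes of one vertex removes its projector. Hence the marginal of $\mu_X$ on any $Y\subseteq X$ is $\mu_Y$, and the distributions of two bags agree on their intersection.

Root the tree and draw the outcomes of the root bag from its distribution. Then draw each further bag $X$ from $\mu_X$, conditioned on the outcomes it shares with its parent. By the subtree property, these are the only outcomes in $X$ that have already been drawn. By induction every bag $X$ has the marginal $\mu_X$. Every clique $Q$ lies in a bag, so it has the marginal $\mu_Q=\tr(P_Q)/d$.

For (a), take a tree decomposition of $G-K$ into cliques and add $K$ to every bag. For (b), take the vertices of $G-S$ as a central bag and attach a leaf $N(v)\cup\{v\}$ for each $v\in S$. The set $N(v)$ is a union of two cliques, and $v$ can be added to either one.
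\end{proof}

\begin{theorem}\label{th:seven}
The maximally mixed state is noncontextual on every $k$-$l$ set with $k\le7$. A SIC set therefore has at least eight observables.
\end{theorem}

\begin{proof}
Otherwise there is a reduced graph $G$ with at most seven vertices that is not T-classical. It satisfies neither (a) nor (b) of Lemma~\ref{lem:two}. It has no independent set of size four, since the four neighborhoods would be incomparable subsets of the at most three other vertices. Let $H$ be the complement of $G$. A set is a union of two cliques of $G$ exactly when it induces a bipartite subgraph of $H$.

\medskip\noindent\emph{Case 1: $G$ has no independent triple.}
Then $H$ has no triangle. If $H$ has no pentagon either, each of its odd cycles passes through seven vertices. Deleting any vertex then makes $H$ bipartite, and (b) holds.

So let $c_1,\dots,c_5$ be a pentagon of $H$, with indices modulo five, and let $W$ be the set of the other vertices. Each pair $\{c_i,c_{i+1}\}$ is independent in $G$. Since (b) fails, $H-\{c_i,c_{i+1}\}$ is not bipartite. It has at most five vertices and no triangle, so it is a pentagon, and it contains the path $c_{i+2}c_{i+3}c_{i+4}$. Therefore $c_{i+2}$ has an $H$-neighbor in $W$ and $c_{i+3}$ has none. The statements for $i$ and $i+1$ contradict each other.

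\medskip\noindent\emph{Case 2: $G$ has an independent triple $S$.}
Since (b) fails, $H-S$ is not bipartite. It has at most four vertices, so it contains a triangle. This is an independent triple $S'$ of $G$, disjoint from $S$. There is at most one further vertex $w$. Let $B$ be the bipartite graph that $G$ induces on $S\cup S'$.

Suppose that $B$ has no square. Then it is a forest or a cycle of length six. If $w$ exists, it has a neighbor $x\in S$, since $S\cup\{w\}$ is not independent, and we put $K=\{w,x\}$. Otherwise we put $K=\{x\}$ for any $x\in S$. In both cases $G-K$ is a forest, and (a) holds.

So $B$ has a square, on $x,x'\in S$ and $y,y'\in S'$. Let $x''$ and $y''$ be the third vertices of $S$ and $S'$. Since $G$ is reduced, we have:
\begin{quote}
($\dagger$) if $u\ne v$ lie in the same triple and $N_B(v)\subseteq N_B(u)$, then $w$ exists, $w\sim v$, and $w\not\sim u$.
\end{quote}
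The sets $N_B(x)$ and $N_B(x')$ both contain $y,y'$, and by ($\dagger$) they are different. We may thus assume $N_B(x)=S'$ and $N_B(x')=\{y,y'\}$. In the same way we may assume $N_B(y)=S$ and $N_B(y')=\{x,x'\}$. By ($\dagger$), $w$ is adjacent to $x',x'',y',y''$.

Now $\{x,y\}$ is a clique. In $G-\{x,y\}$ the vertex $w$ is universal, and the only links not containing $w$ are $x'y'$ and possibly $x''y''$. This graph is chordal, so (a) holds, a contradiction.
\end{proof}

The same lemma determines the least number of edges, whatever the number of vertices.

\begin{theorem}\label{th:five}
The maximally mixed state is noncontextual on every $k$-$l$ set with $l\le4$. The least number of edges of a SIC set, and of a KS set, is five.
\end{theorem}

\begin{proof}
Mermin's star is a KS set with $l=5$. For $l\le4$, link the vertices that share an edge, and let $U$ be the set of vertices lying in at least two edges. The vertices of $U$ in the first edge form a clique. Every other vertex of $U$ lies in at least two of the at most three remaining edges. Any two such vertices share an edge, so they form a second clique. Take $U$ as a central bag and the edges as leaves, and apply Lemma~\ref{lem:two}.
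\end{proof}

For Pauli observables and their qudit analogues, Theorem~\ref{th:nine} also settles $k=8$. Recall that the Weyl (generalized Pauli) operators generate a finite irreducible group in which any two elements commute up to a phase.

\begin{corollary}\label{cor:weyl}
The least number of vertices in a SIC set whose vertices are the spectral measurements of Weyl operators is nine.
\end{corollary}

\begin{proof}
The Peres-Mermin square attains nine. Let $k\le8$, and let $\mathbf a$ be a valuation. Conjugation by a group element $g$ permutes the spectral projectors of each vertex, so it maps $\mathbf a$ to a valuation $g\mathbf a$. Choose $g$ uniformly, and let $p(q)$ be the probability that $g\mathbf a$ has the outcomes $q$ on an edge $e$. By Schur's lemma,
\begin{equation*}
\sum_qp(q)P_e(q)=\mathbb E_g\,gP_e(\mathbf a)g^\dagger=\frac{\tr P_e(\mathbf a)}{d}\,I .
\end{equation*}
So every nonzero $P_e(q)$ has $p(q)=\tr P_e(\mathbf a)/d>0$. It is therefore conjugate to $P_e(\mathbf a)$, and $p(q)=\tr P_e(q)/d$. Thus $I/d$ is noncontextual.
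\end{proof}

\subsection{\label{subsec:mmph}MMPH non-binary sets and their inequalities}

An MMPH of Ref.~\cite{pavicic} with a coordinatization is a $k$-$l$ set of qutrit rays whose edges are orthogonal triplets and doublets. It is called non-binary if one cannot put exactly one value 1 in every edge. On a triplet this requirement agrees with Def.~\ref{def:ks}. On a doublet it is stronger, because the outcome $(0,0)$ has a nonzero projector, namely that of the dropped third ray. Restoring the dropped rays gives the \emph{filled} set.

\begin{corollary}\label{cor:mmph}
Suppose that the graph of a $k$-$l$ set becomes chordal when the vertices of one edge are deleted. Then the maximally mixed state is noncontextual on the set. If the set is an MMPH, the same holds for its filled version. This applies to all cycles, in every finite dimension and with any numbers of outcomes.
\end{corollary}

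\begin{proof}
Filling adds only simplicial vertices, and these preserve chordality. Apply Lemma~\ref{lem:two}(a).
\end{proof}

Frembs proved a related statement for a single cycle of contexts in an algebraic framework \cite{frembs}. Besides the pentagon 5-5, the corollary covers, for example, the critical sets 10-9 and 14-13 of Ref.~\cite{pavicic}; see Appendix~\ref{app}. The ``calibrated'' statistics of that paper are obtained from those of the filled set by discarding events. A noncontextual model that is subjected to the same discarding therefore reproduces them.

For the filled pentagon {\tt 162,273,384,495,5A1} such a model is explicit. With probability $1/3$ each, assign the value 1 to exactly the vertices in
\begin{equation}
\{\mathtt 1,\mathtt 3,\mathtt 9\},\qquad
\{\mathtt 2,\mathtt 4,\mathtt A\},\qquad
\{\mathtt 5,\mathtt 6,\mathtt 7,\mathtt 8\}.
\end{equation}
Each of these sets meets each edge once, so every port clicks with probability $1/3$. After the clicks at {\tt 6}, {\tt 7}, {\tt 8}, {\tt 9}, {\tt A} are discarded, every remaining port has probability $1/2$. The model thus gives the quantum hypergraph index $HI_q=5/2$ of Ref.~\cite{pavicic}, which exceeds the classical index $HI_c=2$. The inequality $HI_q>HI_c$ alone does not imply contextuality in the sense of Def.~\ref{def:sic}. By Theorem~\ref{th:seven}, no other choice of five, six, or seven observables is SIC either.

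\section{\label{sec:disc}Discussion}

The Peres-Mermin square has the fewest observables of all KS sets, and Mermin's star has the fewest edges of all finite-dimensional SIC sets. Neither number can be lowered by larger dimensions, more outcomes, or more general relations among the observables.

The comparison with Ref.~\cite{pavicic} shows what the discarding of events contributes. If doublets are required to contain a 1, five observables give a non-binary hypergraph. If only relations that hold between the operators are imposed, a contradiction requires nine.

One case remains open. The least number of observables in a SIC set is eight or nine, and we have not determined which. By Theorem~\ref{th:nine} and Corollary~\ref{cor:weyl}, an example with eight would have valuations, as the Yu-Oh set does, and could not consist of Weyl operators. We also do not claim that the Peres-Mermin square is the only KS set with nine observables. Finally, our minima are taken over all dimensions. For qutrit rays the larger bounds of Refs.~\cite{ckp,bwx} apply.

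\section{\label{sec:met}Methods}

No enumeration of hypergraphs and no numerical computation was used. The proofs rely on the following textbook facts about graphs \cite{diestel}.
\begin{enumerate}
\item A nonempty chordal graph, that is, one with no chordless cycle of length at least four, has a simplicial vertex and a tree decomposition into cliques.
\item In any tree decomposition, every clique lies in a bag.
\item In a bipartite graph, the largest number of disjoint links equals the smallest number of vertices that cover all links (K\"onig's theorem).
\end{enumerate}
From operator theory we used the spectral theorem, the bicommutant theorem, Schur's lemma, and the decomposition of a finite-dimensional $*$-algebra into matrix blocks.

\appendix

\section{\label{app}ASCII strings of the sets used}

We use the string notation of Ref.~\cite{pavicic}: characters are vertices, and commas separate edges. Here $X,Y,Z$ are the Pauli matrices, and juxtaposition denotes the tensor product.

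\subsection{The optimal sets}

The Peres-Mermin 9-6 set \cite{peres,mermin} is
\begin{center}
{\tt 123,456,789,147,258,369.}
\end{center}
Its vertices {\tt 1} to {\tt 9} are $ZI$, $IZ$, $ZZ$, $IX$, $XI$, $XX$, $ZX$, $XZ$, $YY$.

Mermin's 10-5 set \cite{mermin} is
\begin{center}
{\tt 1237,1568,4269,453A,789A.}
\end{center}
Its vertices {\tt 1} to {\tt A} are $XII$, $IXI$, $IIX$, $YII$, $IYI$, $IIY$, $XXX$, $XYY$, $YXY$, $YYX$.

In both sets the operators of the last edge multiply to minus the identity, and those of every other edge multiply to the identity. The values $\pm1$ of a valuation would obey the same product rules, so their product over all edges would be $-1$. But every vertex lies in two edges, so this product is $+1$. Hence both are KS sets.

\subsection{Sets covered by Corollary~\ref{cor:mmph}}

The 10-9 set of Ref.~\cite{pavicic} is
\begin{center}
{\tt 12,23,34,456,67,78,89,9A1,A5.}
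\end{center}
Deleting the vertices of {\tt 456} leaves the triangle {\tt 9A1} with two pendant paths.

The 14-13 set is
\begin{center}
{\tt 12,23,34,45,56,67,789,}\\
{\tt 9A,AB,BC,CD,DE1,E8.}
\end{center}
Deleting the vertices of {\tt 789} leaves the triangle {\tt DE1} with two pendant paths. Both remaining graphs are chordal.

\begin{thebibliography}{99}

\bibitem{ks} S. Kochen and E. P. Specker, The problem of hidden variables in quantum mechanics, J. Math. Mech. \textbf{17}, 59 (1967).

\bibitem{yu-oh} S. Yu and C. H. Oh, State-independent proof of Kochen-Specker theorem with 13 rays, Phys. Rev. Lett. \textbf{108}, 030402 (2012).

\bibitem{pavicic} M. Pavi\v ci\'c, Hypergraph contextuality, Entropy \textbf{21}, 1107 (2019).

\bibitem{xcg} Z.-P. Xu, J.-L. Chen, and O. G\"uhne, Proof of the Peres conjecture for contextuality, Phys. Rev. Lett. \textbf{124}, 230401 (2020).

\bibitem{bwx} D.-Z. Bu, F.-L. Wu, and Z.-P. Xu, Complete proof of the Peres conjecture for contextuality, arXiv:2612.27917.

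\bibitem{ckp} A. Cabello, M. Kleinmann, and J. R. Portillo, Quantum state-independent contextuality requires 13 rays, arXiv:1606.01848.

\bibitem{peres} A. Peres, Incompatible results of quantum measurements, Phys. Lett. A \textbf{151}, 107 (1990).

\bibitem{mermin} N. D. Mermin, Simple unified form for the major no-hidden-variables theorems, Phys. Rev. Lett. \textbf{65}, 3373 (1990); Hidden variables and the two theorems of John Bell, Rev. Mod. Phys. \textbf{65}, 803 (1993).

\bibitem{xyk} Z.-P. Xu, X.-D. Yu, and M. Kleinmann, State-independent quantum contextuality with projectors of nonunit rank, arXiv:2011.04048.

\bibitem{arkhipov} A. Arkhipov, Extending and characterizing quantum magic games, arXiv:1209.3819.

\bibitem{hs} F. Holweck and M. Saniga, Contextuality with a small number of observables, arXiv:1607.07567.

\bibitem{hossain} T. Hossain, Outerplanarity decides all-versus-nothing proofs of contextuality, arXiv:2612.00315.

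\bibitem{gms} N. Gisin, A. A. M\'ethot, and V. Scarani, Pseudo-telepathy: input cardinality and Bell-type inequalities, Int. J. Quantum Inf. \textbf{5}, 525 (2007).

\bibitem{cm} R. Cleve and R. Mittal, Characterization of binary constraint system games, arXiv:1209.2729.

\bibitem{aks} A. Atserias, P. G. Kolaitis, and S. Severini, Generalized satisfiability problems via operator assignments, J. Comput. Syst. Sci. \textbf{105}, 171 (2019).

\bibitem{vorobev} N. N. Vorob'ev, Consistent families of measures and their extensions, Theory Probab. Appl. \textbf{7}, 147 (1962).

\bibitem{rskk} R. Ramanathan, A. Soeda, P. Kurzy\'nski, and D. Kaszlikowski, Generalized monogamy of contextual inequalities from the no-disturbance principle, Phys. Rev. Lett. \textbf{109}, 050404 (2012).

\bibitem{frembs} M. Frembs, Coming full circle -- A unified framework for Kochen-Specker contextuality, arXiv:2501.09750.

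\bibitem{diestel} R. Diestel, \emph{Graph Theory}, 5th ed. (Springer, Berlin, 2017); M. C. Golumbic, \emph{Algorithmic Graph Theory and Perfect Graphs} (Academic Press, New York, 1980).

\end{thebibliography}

\end{document}
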